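# A short proof of well-posedness and analyticity for the two-dimensional Muskat problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of both main theorems of B.-V. Matioc's *Viscous displacement in porous media: the Muskat problem in 2D*. They assert large-data well-posedness, instant analyticity and continuation criteria for fluids of different viscosities, with and without surface tension. The proof works in $H^s(\mathbb R)$ for every $s>3/2$. The only estimate of a singular integral that it needs is one application of Plancherel's theorem. It uses no partitions of unity, no paradifferential symbolic calculus and no theory of analytic semigroups.

## 1. Introduction

### 1.1 The theorem

For a real function $f$ on $\mathbb R$ put $z(x)=x+if(x)$, $J=1+f'^2$ and $\kappa(f)=J^{-3/2}f''$. Define real operators $A=A(f)$ and $B=B(f)$ by

$$
(B+iA)\varphi(x)=\mathcal C(f)\varphi(x):=\frac1\pi\,\mathrm{PV}\!\int_{\mathbb R}\frac{z'(x)\,\varphi(y)}{z(x)-z(y)}\,dy .
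$$

The Muskat problem [M, (1.1)] is

$$
\partial_tf=B(f)\omega,\qquad (1+aA(f))\omega=(\sigma\kappa(f)-cf)',\qquad f(0)=f_0, \tag{1}
$$

with $\omega(t)\in L^2$. In the notation of [M], $\omega=\bar\omega/2$ and

$$
a=\frac{\mu_--\mu_+}{\mu_-+\mu_+}\in(-1,1),\qquad c=\frac{k\Theta}{\mu_-+\mu_+},\qquad \Theta=g(\rho_--\rho_+)+\frac{\mu_--\mu_+}{k}V .
$$

Our $\sigma$ is the surface tension multiplied by $k/(\mu_-+\mu_+)$. Lemma 2 shows that $1+aA$ is invertible, so (1) is the equation

$$
\partial_tf=\Phi(f):=M(f)(\sigma\kappa(f)-cf)',\qquad M:=B(1+aA)^{-1}.
$$

Fix $s>3/2$. We define the phase space $\mathcal O$, and *solutions* on $I=[0,T)$ or $I=[0,T]$, in two cases.

- **With surface tension** ($\sigma>0$, $c\in\mathbb R$). Here $\mathcal O=H^s$. A solution satisfies (1) for $t>0$ and belongs to
$$C(I,H^s)\cap C(I\setminus\{0\},H^3)\cap C^1(I\setminus\{0\},L^2).$$
- **Without surface tension** ($\sigma=0$, $c>0$). Here $\mathcal O=\{f\in H^s: c+a\Phi(f)>0\text{ on }\mathbb R\}$. A solution satisfies (1) and belongs to
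$$C(I,\mathcal O)\cap C^1(I,H^{s-1}).$$

The inequality $c+a\Phi(f)>0$ is the Rayleigh–Taylor condition $\partial_\nu p_-<\partial_\nu p_+$. Indeed, Darcy's law reads $\nabla p_\pm=-\mu_\pm v_\pm/k-(0,g\rho_\pm)$, and $v_\pm\cdot(-f',1)=\Phi(f)+V$ on the interface. Hence $\sqrt J\,(\partial_\nu p_+-\partial_\nu p_-)=(\mu_-+\mu_+)(c+a\Phi(f))/k$.

**Theorem.** *In both cases $\mathcal O$ is open in $H^s$, and the following hold.*

**(a)** *Each $f_0\in\mathcal O$ has a solution $f=f(\cdot\,;f_0)$ on an interval $[0,T_+(f_0))$ such that every solution with datum $f_0$ is a restriction of it.*

**(b)** *The set $\mathcal D=\{(t,f_0):0\le t<T_+(f_0)\}$ is open in $[0,\infty)\times\mathcal O$, and $(t,f_0)\mapsto f(t;f_0)$ is a continuous semiflow on $\mathcal O$.*

**(c)** *On $\mathcal D\cap\{t>0\}$ this map is real-analytic with values in $H^n$, for every $n$. Each solution is real-analytic on $(0,T_+)\times\mathbb R$.*

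**(d)** *For $T<T_+$ and $0<\gamma<1$ we have $f\in C^\gamma_\gamma((0,T],H^s)$. That is, $f$ is bounded and $t\mapsto t^\gamma f(t)$ is uniformly $\gamma$-Hölder continuous in $H^s$.*

**(e)** *If $T_+<\infty$, then $f(t)$ has no limit in $\mathcal O$ as $t\uparrow T_+$. If moreover $\sigma>0$, then $\limsup_{t\uparrow T_+}\|f(t)\|_{H^2}=\infty$.*

Taking $\sigma>0$ and $2<s<3$ gives [M, Theorem 1.1]. Taking $\sigma=0$ and $s=2$ gives [M, Theorem 1.2]. For part (iv) of the latter, note that a uniformly continuous solution on a bounded interval $[0,T_+)$ has a limit, which lies in $\partial\mathcal O$ by (e). We do not need the extra regularity that parts (i) and (v) of that theorem assume for uniqueness and for analyticity.

### 1.2 Known results

Córdoba, Córdoba and Gancedo [CCG] proved local existence for large $H^3$ data with a viscosity jump and $\sigma=0$. After [M], the theory was extended along two main lines.

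*Potential theory and semigroups.* Abels and Matioc [AM] treated $\sigma=0$ in $W^s_p$, $1+1/p<s<2$, with uniqueness and analyticity free of extra assumptions. A.-V. Matioc and B.-V. Matioc [MM] treated $\sigma>0$ in the same spaces. For $\sigma=0$, Matioc and Prokert [MP] reached all dimensions, and Abels, Matioc and Walker [AMW] reached the critical space $B^{1+1/p}_{p,1}$. Like [M], these proofs have three layers:

1. estimates for a family of multilinear singular integrals, based on the harmonic analysis of Lipschitz graphs;
2. freezing of coefficients, to show that certain operators generate analytic semigroups;
3. the abstract parabolic theory of Amann or of Lunardi.

*Paradifferential calculus.* Nguyen and Pausader [NP] for $\sigma=0$, and Nguyen [N] for $\sigma>0$, proved well-posedness in $H^s(\mathbb R^d)$ for all $s>1+d/2$. They use paralinearization and contraction estimates for the Dirichlet–Neumann operator in rough domains.

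Chen, Hu and Nguyen [CHN] have also treated $\sigma>0$ at log-critical regularity, using Schauder-type estimates.

### 1.3 What is new

The contribution is the proof. Well-posedness for $s>3/2$ is known, and we do not address $p\ne2$, critical spaces or higher dimensions. Each of the three layers above is replaced by an elementary argument.

1. The operator $\mathcal C(f)$ is the Hilbert transform plus a Hilbert–Schmidt operator. Two exact identities carry its boundedness and analyticity from $L^2$ to every Sobolev space we need (Section 3).
2. In both cases the equation has the exact quasilinear form $\partial_tf+P(f)f=0$. For $\sigma=0$, which [M] treats as fully nonlinear, this follows from translation invariance. Parabolicity is a Gårding inequality, which has to be checked only for $f\in C_c^\infty$ (Section 4).
3. One energy estimate shows that $u\mapsto(\partial_tu+P(u)u,\,u(0))$ is an analytic diffeomorphism onto an open set. This settles both cases at once (Section 5).

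Several ingredients have precedents.

- The link between $H^{3/2}$ curves and Hilbert–Schmidt operators is familiar from the theory of Weil–Petersson curves [TT, MW].
- Lemma 2 uses a complex form of the Rellich identity of [V, M].
- Lemma 1(iii) is the key identity of [MM]. Formulas like Lemma 1(iv) are standard for water waves [W].
- The operator $Q$ in Section 4 is a crude version of Bony's paraproduct.
- Parabolicity is passed from smoother to rougher interfaces by density in [AMW, Proposition 2.2]. There the smoother case is treated by localization.
- Our energy spaces are essentially those of [NP, N].
- Obtaining short-time existence from the inverse function theorem is an idea of Hamilton [H]. The parameter trick for analyticity is that of Angenent [An] and Escher–Simonett [ES], also used in [M].

No result about the Muskat problem is assumed below.

## 2. Notation and standard tools

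Let $\partial=\partial_x$, $\Lambda=(1-\partial^2)^{1/2}$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $\|h\|_r=\|\Lambda^rh\|_{L^2}$. Put $H^\infty=\bigcap_rH^r$. The Hilbert transform is $\mathcal H=\mathcal C(0)$, so $\mathcal H\partial=|D|$ and $\mathcal H|D|=-\partial$. "Analytic" means real-analytic, and $K$ denotes constants. Set

$$
(m,\ell)=(1,\,s-\tfrac12)\ \text{ if }\sigma=0,\qquad (m,\ell)=(3,\,\tfrac32)\ \text{ if }\sigma>0 .
$$

Thus $m$ is the order of the equation. In both cases $\ell<s$, and for $t>0$ a solution is continuous in $H^{\ell+m/2}$ and $C^1$ in $H^{\ell-m/2}$. The inner product of $H^r$ extends to the pairing

$$\langle g,h\rangle_r=(\Lambda^{r-m/2}g,\Lambda^{r+m/2}h)_{L^2}.$$

We use the Fredholm alternative, the method of continuity, the analytic inverse and implicit function theorems, Plemelj's formula on a smooth curve, and the following textbook facts.

**(S1) Products.** Multiplication $H^{s-1}\times H^r\to H^r$ is bounded for $|r|\le s-1$. If $G$ is holomorphic near $\mathbb R$, then $f\mapsto G(f')-G(0)$ is analytic from $H^s$ to $H^{s-1}$.

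**(S2) Interpolation.** An operator that is bounded $H^{r+\nu}\to H^r$ for two values of $r$ is bounded for the values between them, with at most the larger of the two norms. Hence analytic dependence on a parameter also interpolates.

**(S3) Smooth coefficients.** An operator has *order* $\nu$ if it is bounded $H^{r+\nu}\to H^r$ for all $r\in\mathbb R$. Let $\alpha\in\mathbb C+H^\infty$. Then multiplication by $\alpha$ has order $0$, $[\Lambda^\rho,\alpha]$ has order $\rho-1$, and $[\mathcal H,\alpha]$ has order $-1$.

The commutator bounds follow from Young's convolution inequality and the estimate $|p(\xi)-p(\eta)|\le K\langle\xi-\eta\rangle^{|\rho|+2}\langle\eta\rangle^{\rho-1}$. This estimate holds for $p=\langle\xi\rangle^\rho$, and for $p=\operatorname{sgn}\xi$ with $\rho=0$.

**(S4) Constant coefficients** (see [LM]). The space
$$W^r=L^2(0,T;H^{r+m/2})\cap H^1(0,T;H^{r-m/2})$$
embeds in $C([0,T],H^r)$, and $\frac{d}{dt}\|h\|_r^2=2\langle\partial_th,h\rangle_r$ for $h\in W^r$. The map $h\mapsto(\partial_th+\Lambda^mh,\,h(0))$ is an isomorphism from $W^r$ onto $L^2(0,T;H^{r-m/2})\times H^r$.

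## 3. The Cauchy operator

Let $\mathcal S(f)\varphi=\mathcal C(f)(z'\varphi)/z'$. A superscript $\top$ denotes the transpose for the bilinear pairing $\int\varphi\psi\,dx$.

**Lemma 1.** *Let $f\in H^s$ and $|r|\le s-1$.*

(i) *The maps $\mathcal C,\mathcal S:H^s\to\mathcal L(H^r)$ are analytic, and $\|\mathcal C(f)\|_{\mathcal L(L^2)}\le1+K\|f\|_{3/2}$.*

(ii) *If $f\in C_c^\infty$, then $\mathcal C-\mathcal H$ and $\mathcal S-\mathcal H$ are compact from $H^\rho$ to $H^{\rho'}$ for all $\rho,\rho'\in\mathbb R$.*

(iii) *$\mathcal S=-\mathcal C^\top$, and $(\mathcal S\varphi)'=\mathcal C\varphi'$ for $\varphi\in H^1$.*

(iv) *$D\mathcal C(f)[h]\varphi=i\,\partial\,[h,\mathcal S](\varphi/z')$ for $h\in H^s$ and $\varphi\in H^{s-1}$.*

*Proof.* Put

$$q_f(x,y)=\frac{f(x)-f(y)}{x-y},\qquad L=\frac1\pi\log(1+iq_f).$$

Take logarithmic derivatives of $z(x)-z(y)=(x-y)(1+iq_f)$. This shows that

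$$
\mathcal C-\mathcal H\ \text{ has kernel }\ \partial_xL=\frac{i\,\partial_xq_f}{\pi(1+iq_f)},\qquad\quad \mathcal S-\mathcal H\ \text{ has kernel }\ -\partial_yL. \tag{2}
$$

We have $(\partial_xq_f)(x,x-w)=w^{-2}\big(wf'(x)-f(x)+f(x-w)\big)$. By Plancherel's theorem and scaling,

$$
\|\partial_xq_f\|_{L^2(\mathbb R^2)}^2=\frac1{2\pi}\iint\frac{|i\xi w-1+e^{-i\xi w}|^2}{w^4}\,|\hat f(\xi)|^2\,dw\,d\xi=K\int|\xi|^3|\hat f(\xi)|^2\,d\xi .
$$

Also $\|q_f\|_{L^\infty}\le\|f'\|_{L^\infty}$, $|1+iq_f|\ge1$, and $q_f$ is linear in $f$. Hence $f\mapsto\partial_xL$ is analytic from $H^s$ to $L^2(\mathbb R^2)$, with norm at most $K\|f\|_{3/2}$. Since $L$ is symmetric, (2) gives $\mathcal S=-\mathcal C^\top$ and proves (i) for $r=0$.

Let $f\in C_c^\infty$. Then $q_f$ is smooth and vanishes unless $x$ or $y$ lies in $\operatorname{supp}f$. It is $O(\langle x-y\rangle^{-1})$, and so are all its derivatives. Therefore $L\in H^\infty(\mathbb R^2)$. So $\Lambda^n(\mathcal C-\mathcal H)\Lambda^n$ and $\Lambda^n(\mathcal S-\mathcal H)\Lambda^n$ are Hilbert–Schmidt for all $n$, which proves (ii). Integration by parts in (2) gives $(\mathcal S\varphi)'=\mathcal C\varphi'$ for such $f$. By density and (i) for $r=0$, this extends to $f\in H^s$, proving (iii).

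Suppose that (i) holds for some $r\ge0$. Then

$$\mathcal S=(1+\partial)^{-1}(\mathcal S+\mathcal C\partial)$$

is analytic with values in $\mathcal L(H^{r+1})$. By (S2) it is analytic with values in $\mathcal L(H^\rho)$ for $r\le\rho\le r+1$. If also $\rho\le s-1$, then (S1) gives the same for $\mathcal C=z'\mathcal S z'^{-1}$. Finitely many such steps prove (i) for $0\le r\le s-1$. Negative $r$ follow by transposition.

Finally, the derivative of $L$ with respect to $f$ in the direction $h$ is

$$\frac{iq_h}{\pi(1+iq_f)}=\frac i\pi\,\frac{h(x)-h(y)}{z(x)-z(y)} .$$

This is the kernel of $\varphi\mapsto i[h,\mathcal S](\varphi/z')$. By (2), formula (iv) follows for $f,h,\varphi\in C_c^\infty$. Both sides are continuous from $H^s\times H^s\times H^{s-1}$ to $H^{s-2}$, so it holds in general. ∎

**Lemma 2.** *Let $f\in H^s$, $|a|<1$ and $|r|\le s-1$. For real $\omega\in L^2$,*

$$
(1-a^2)\int\frac{\omega^2}{J}\,dx\le\int\big((1+aA)\omega\big)^2\,dx . \tag{3}
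$$

*The operator $1+aA(f)$ is invertible on $H^r$.*

*Proof.* By density it suffices to prove (3) for $f,\omega\in C_c^\infty$. The function

$$\zeta\mapsto\frac1\pi\int\frac{\omega(y)\,dy}{\zeta-z(y)}$$

is holomorphic off the graph of $f$ and is $O(1/|\zeta|)$ at infinity. By Plemelj's formula it extends continuously to the graph from each side, with boundary values $(\mathcal C\omega\mp i\omega)/z'$. Cauchy's theorem, applied to its square on each side, gives

$$\int\frac{(\mathcal C\omega\mp i\omega)^2}{z'}\,dx=0 .$$

Adding and subtracting, we get $\int(\mathcal C\omega)^2/z'=\int\omega^2/z'$ and $\int\omega\,\mathcal C\omega/z'=0$. Hence

$$\int\frac{(a\,\mathcal C\omega+i\omega)^2}{z'}\,dx=(a^2-1)\int\frac{\omega^2}{z'}\,dx .$$

Put $g=(1+aA)\omega$, so that $a\,\mathcal C\omega+i\omega=aB\omega+ig$. Since $1/z'=(1-if')/J$, the real part of the last identity is

$$\int\frac{(aB\omega+f'g)^2}{J}\,dx-\int g^2\,dx=(a^2-1)\int\frac{\omega^2}{J}\,dx .$$

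This implies (3).

By Lemma 1(i) and (ii), $A(f)=\operatorname{Im}(\mathcal C(f)-\mathcal H)$ is a norm limit of compact operators on $H^r$. So $1+aA$ is Fredholm of index zero. For $r\ge0$ it is injective by (3). For $r<0$ its range is closed and contains $L^2$, so it is surjective. In either case it is invertible. ∎

We record three consequences.

- The maps $(1+aA)^{-1}$ and $M$ are analytic from $H^s$ to $\mathcal L(H^r)$ for $|r|\le s-1$.
- If $f\in C_c^\infty$, we may take $s$ arbitrarily large. Then $M-\mathcal H=(B-\mathcal H)-aMA$ has order $\nu$ for every $\nu\in\mathbb R$.
- If $\sigma=0$, then $\Phi:H^s\to H^{s-1}\subset C_0(\mathbb R)$ is analytic. Since $c>0$, we have $f\in\mathcal O$ exactly when $\inf(c+a\Phi(f))>0$. Thus $\mathcal O$ is open.

## 4. Quasilinear form and Gårding's inequality

**Proposition 3.** *There are linear operators $P(f)$, $f\in H^s$, with the following properties for both $r=\ell$ and $r=s$.*

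(i) *$P:H^s\to\mathcal L(H^{r+m/2},H^{r-m/2})$ is analytic.*

(ii) *$P(f)f=-\Phi(f)$ for $f\in H^s\cap H^{\ell+m/2}$.*

(iii) *For each compact subset of $\mathcal O$ there are $\delta,K>0$ such that, for $f$ in that subset and $h\in H^{r+m/2}$,*

$$
\langle P(f)h,h\rangle_r\ge\delta\|h\|_{r+m/2}^2-K\|h\|_r^2 . \tag{4}
$$

*Proof.* Put

$$
\alpha_f=\frac{c+a\Phi(f)}{J}\ \text{ if }\sigma=0,\qquad \alpha_f=\frac{\sigma}{J^{3/2}}\ \text{ if }\sigma>0 .
$$

The number $\inf\alpha_f$ depends continuously on $f\in H^s$ and is positive on $\mathcal O$. Steps 1 and 2 construct $P$ with properties (i) and (ii). They also show that, **for $f\in C_c^\infty$**,

$$
P(f)=\alpha_f\Lambda^m+\beta\partial+R,\qquad R\in\mathcal L(H^{r+m/2-\epsilon},H^{r-m/2}), \tag{5}
$$

with a real $\beta\in H^\infty$ and some $\epsilon\in(0,1]$. Step 3 deduces (iii).

**Step 1: $\sigma=0$.** The function $\omega=-c(1+aA)^{-1}f'\in H^{s-1}$ depends analytically on $f\in H^s$. Put

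$$Eh=i\,\partial\,[h,\mathcal S](\omega/z').$$

Differentiate the relations $\Phi=B\omega$ and $(1+aA)\omega=-cf'$ with respect to $f$. By Lemma 1(iv),

$$
D\Phi(f)h=\operatorname{Re}Eh-M\big(ch'+a\operatorname{Im}Eh\big). \tag{6}
$$

The left side is analytic in $f$ with values in $\mathcal L(H^s,H^{s-1})$. The right side is analytic with values in $\mathcal L(H^{s-1},H^{s-2})$, because $H^{s-1}$ is an algebra, $\mathcal S$ acts on $H^{s-1}$, and $M$ acts on $H^{s-2}$. We use (6) to extend $D\Phi(f)$ to $H^{s-1}$. By (S2), $D\Phi$ is also analytic with values in $\mathcal L(H^{s-1/2},H^{s-3/2})$. Therefore

$$
P(f)=(1+\partial)^{-1}\big(cM(f)-D\Phi(f)\big)\partial
$$

satisfies (i).

Since $\Phi$ commutes with translations, $D\Phi(f)f'=\partial\Phi(f)$ for $f\in C_c^\infty$. By continuity this holds in $H^{s-2}$ for every $f\in H^s$. Also $cM(f)f'=-\Phi(f)$. Hence $P(f)f=-(1+\partial)^{-1}(1+\partial)\Phi(f)$, which is (ii).

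Now let $f\in C_c^\infty$ and put $v=A\omega$. Then $\omega,v,\Phi\in H^\infty$ and $\mathcal S(\omega/z')=(\Phi+iv)/z'$. Write $\equiv$ for equality up to an operator of order $0$ applied to $h$. Lemma 1(ii), (S3) and $i/z'=(f'+i)/J$ give

$$
Eh\equiv\frac{f'+i}{J}\Big((\Phi+iv)h'-\omega|D|h\Big).
$$

That is,

$$
\operatorname{Re}Eh\equiv\frac{(f'\Phi-v)h'-f'\omega|D|h}{J},\qquad
\operatorname{Im}Eh\equiv\frac{(\Phi+f'v)h'-\omega|D|h}{J}.
$$

In (6) we may replace $M$ by $\mathcal H$ and commute $\mathcal H$ with the smooth coefficients. This yields

$$
D\Phi(f)h\equiv-\frac{cJ+a\Phi+f'(\omega+av)}{J}\,|D|h+\frac{f'\Phi-v-a\omega}{J}\,h' .
$$

Since $\omega+av=-cf'$, the first numerator equals $c+a\Phi$. As $\Lambda-|D|$ and $M$ have order $0$, we get

$$cM-D\Phi(f)\equiv X:=\alpha_f\Lambda+\beta\partial,\qquad \beta=(v+a\omega-f'\Phi)/J .$$

Finally, $(1+\partial)^{-1}X\partial=X-(1+\partial)^{-1}(X+[\partial,X])\equiv X$. This proves (5) with $\epsilon=1$.

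**Step 2: $\sigma>0$.** We have $\kappa(f)'=J^{-3/2}f'''-3f'J^{-5/2}(f'')^2$. To split the square, define a real bilinear operator $Q$ by

$$
\widehat{Q(u,v)}(\xi)=\frac1\pi\int_{|\eta|\le|\xi-\eta|}\hat u(\eta)\,\hat v(\xi-\eta)\,d\eta .
$$

By symmetry, $Q(u,u)=u^2$. Choose $\theta\in(0,1)$ with $\theta>5/2-s$. For $\rho\ge0$ we have $\langle\xi\rangle^\rho\le2^\rho\langle\eta\rangle^{-\theta}\langle\xi-\eta\rangle^{\rho+\theta}$ on the domain of integration. The inequalities of Young and Cauchy–Schwarz then give

$$
\|Q(u,v)\|_\rho\le K\|\langle\eta\rangle^{-\theta}\hat u\|_{L^1}\|v\|_{\rho+\theta}\le K\|u\|_{s-2}\|v\|_{\rho+\theta}. \tag{7}
$$

Set

$$
P(f)h=-M(f)\Big(\sigma J^{-3/2}h'''-3\sigma f'J^{-5/2}Q(f'',h'')-ch'\Big).
$$

Property (ii) is clear. Property (i) follows from (S1), the analyticity of $M$, and (7) with $\rho=r-3/2\in[0,s-1]$.

Let $f\in C_c^\infty$. The first term of $P(f)$ is $-M\alpha_f\partial^3$. By (S3) and $-\mathcal H\partial^3=|D|^3$, it differs from $\alpha_f\Lambda^3$ by an operator of order $2$. By (7), the other two terms are bounded from $H^{r+1/2+\theta}$ to $H^{r-3/2}$. This proves (5) with $\beta=0$ and $\epsilon=1-\theta$.

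**Step 3: the inequality.** Let $f\in C_c^\infty$ and $h\in H^\infty$. By (S3) and an integration by parts,

$$
\langle\alpha_f\Lambda^mh+Rh,h\rangle_r=\int\alpha_f(\Lambda^{r+m/2}h)^2\,dx+O\big(\|h\|_{r+m/2-\epsilon}\|h\|_{r+m/2}\big),
$$

$$
\langle\beta h',h\rangle_r=\int\big([\Lambda^r,\beta]h'\big)\Lambda^rh\,dx-\frac12\int\beta'(\Lambda^rh)^2\,dx=O(\|h\|_r^2).
$$

For every $\eta>0$ we have $\|h\|_{r+m/2-\epsilon}\le\eta\|h\|_{r+m/2}+K_\eta\|h\|_r$. So for every $\delta>0$,

$$
\langle P(f)h,h\rangle_r\ge(\inf\alpha_f-\delta)\|h\|_{r+m/2}^2-K_{f,\delta}\|h\|_r^2 . \tag{8}
$$

By density, (8) holds for all $h\in H^{r+m/2}$.

Now let $f_*\in\mathcal O$ and put $4\delta=\inf\alpha_{f_*}>0$. Choose $g\in C_c^\infty$ so close to $f_*$ in $H^s$ that $\inf\alpha_g\ge3\delta$ and $\|P(f_*)-P(g)\|<\delta$ in the operator norms of (i). Then $\|P(f)-P(g)\|<\delta$ for all $f$ in a neighbourhood of $f_*$. Applying (8) to $g$ gives (4) on this neighbourhood, with $K=K_{g,\delta}$. A finite cover proves (iii). ∎

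## 5. Proof of the theorem

For $T\in(0,\infty)$ put

$$
W=W^s,\qquad Y=L^2(0,T;H^{s-m/2}),\qquad U_T=\{u\in W:u([0,T])\subset\mathcal O\}.
$$

By (S4), $U_T$ is open in $W$.

**Lemma 4.** *Let $u\in C([0,T],\mathcal O)$ and $N\in L^2(0,T;\mathcal L(H^s,H^{s-m/2}))$. Then*

$$h\mapsto\big(\partial_th+P(u)h+Nh,\ h(0)\big)$$

*is an isomorphism from $W$ onto $Y\times H^s$.*

*Proof.* For $h\in W$ and $\tau\in[0,1]$ put $g=\partial_th+(1-\tau)\Lambda^mh+\tau(P(u)+N)h$. Apply (4) with $r=s$ on the compact set $u([0,T])$, taking $\delta\le1$. This gives

$$
\frac12\frac d{dt}\|h\|_s^2+\delta\|h\|_{s+m/2}^2\le K\|h\|_s^2+\big(\|N\|\,\|h\|_s+\|g\|_{s-m/2}\big)\|h\|_{s+m/2},
$$

and hence

$$
\frac d{dt}\|h\|_s^2+\delta\|h\|_{s+m/2}^2\le K(1+\|N\|^2)\|h\|_s^2+K\|g\|_{s-m/2}^2 .
$$

Gronwall's lemma bounds $h$ in $L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+m/2})$. The definition of $g$ then bounds $\partial_th$ in $Y$. Thus $\|h\|_W\le K(\|g\|_Y+\|h(0)\|_s)$, uniformly in $\tau$. For $\tau=0$ the map $h\mapsto(g,h(0))$ is an isomorphism by (S4). The method of continuity gives the same for $\tau=1$. ∎

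**Proposition 5.** *The map $F(u)=(\partial_tu+P(u)u,\ u(0))$ is an analytic diffeomorphism from $U_T$ onto an open subset of $Y\times H^s$.*

*Proof.* The Taylor series of $P$ at the points of a compact set have a common radius of convergence and common bounds. So $u\mapsto P(u)$ is analytic from $C([0,T],H^s)$ to $C([0,T],\mathcal L(H^{s+m/2},H^{s-m/2}))$. It follows that $F$ is analytic.

The derivative $DF(u)$ is the map of Lemma 4 with $Nh=(DP(u)[h])u$. Here $\|N(t)\|\le K\|u(t)\|_{s+m/2}$, which is square integrable. So $F$ is a local analytic diffeomorphism.

Suppose that $F(u)=F(v)$. Then $u-v$ lies in the kernel of the map of Lemma 4 with

$$Nh=\int_0^1\big(DP(v+\tau(u-v))[h]\big)v\,d\tau .$$

Hence $u=v$. ∎

Call $f\in U_T$ an *energy solution* if $F(f)=(0,f_0)$. By Proposition 3(ii), this means that $f(0)=f_0$ and $\partial_tf=\Phi(f)$ for almost every $t$. We first prove the assertions for energy solutions. Step 4 shows that these are the same as the solutions of Section 1.

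**Step 1: existence.** Let $f_0\in\mathcal O$. For small $T$, the function $u(t)=e^{-t\Lambda^m}f_0$ lies in $U_T$. Write $F(u)=(g,f_0)$. As $\varepsilon\to0$, we have $\mathbf 1_{(\varepsilon,T)}g\to g$ in $Y$. The range of $F$ is open, so it contains $(\mathbf 1_{(\varepsilon,T)}g,f_0)$ for some $\varepsilon\in(0,T)$. The preimage, restricted to $[0,\varepsilon]$, is an energy solution.

**Step 2: the semiflow.** Energy solutions are unique, since $F$ is injective. They can be concatenated, so Step 1 continues each one beyond any closed interval on which it exists. Hence there is a maximal energy solution $f(\cdot\,;f_0)$ on an interval $[0,T_+(f_0))$, and the semiflow identity holds. By Proposition 5, the set

$$
\mathcal O_T:=\{f_0:T_+(f_0)>T\}=\{f_0:(0,f_0)\in F(U_T)\}
$$

is open, and $f_0\mapsto F^{-1}(0,f_0)\in C([0,T],H^s)$ is continuous on it. This proves (b).

Suppose that $T_+(f_0)<\infty$ and $f(t)\to f_*\in\mathcal O$ as $t\uparrow T_+(f_0)$. Choose $0<T<T_+(f_*)$. For $t$ close to $T_+(f_0)$ we have $f(t)\in\mathcal O_T$. Then $f$ extends to time $t+T>T_+(f_0)$, a contradiction. This proves the first part of (e).

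**Step 3: analyticity.** Fix $f_*\in\mathcal O$ and $0<T<T_+(f_*)$. Consider the problem

$$
\partial_tu+\lambda P(u)u-\mu\,\partial u=0,\qquad u(0)=f_0. \tag{9}
$$

The operator $\partial:W\to Y$ is bounded because $m\ge1$. At $(\lambda,\mu,f_0)=(1,0,f_*)$, problem (9) has the solution $u=f(\cdot\,;f_*)$, and its linearization in $u$ is the isomorphism $DF(u)$. The implicit function theorem gives solutions $u_{\lambda,\mu,f_0}\in U_T$ that depend analytically on $(\lambda,\mu,f_0)$ near $(1,0,f_*)$.

Both $\Phi$ and $\mathcal O$ are translation invariant. So $u_{\lambda,\mu,f_0}(t/\lambda,\,x-\mu t/\lambda)$ is an energy solution on $[0,\lambda T]$. By uniqueness,

$$
u_{\lambda,\mu,f_0}(t,x)=f(\lambda t,\,x+\mu t;\,f_0). \tag{10}
$$

Evaluating at $t=T$ shows that

$$(\tau,y,f_0)\mapsto f(\tau,\,\cdot+y;\,f_0)\in H^s$$

is analytic near $(T,0,f_*)$. Its $n$th derivative in $y$ at $y=0$ is $\partial^nf(\tau;f_0)$, which is therefore analytic in $(\tau,f_0)$ with values in $H^s$. Evaluation at a point $x$ shows that $(\tau,y)\mapsto f(\tau,x+y;f_*)$ is analytic near $(T,0)$. This proves (c).

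Differentiating (10) in $\lambda$ at $(1,0,f_*)$ gives $t\,\partial_tf\in W\subset C([0,T],H^s)$. Hence $\|\partial_t(t^\gamma f)\|_s\le Kt^{\gamma-1}$ on $(0,T]$. Integrating, we obtain for $0<\tau<t\le T$

$$\|t^\gamma f(t)-\tau^\gamma f(\tau)\|_s\le K(t^\gamma-\tau^\gamma)\le K(t-\tau)^\gamma .$$

This proves (d).

**Step 4: uniqueness in the full class.** An energy solution is a solution in the sense of Section 1. For $\sigma>0$ this follows from (c). For $\sigma=0$ it follows from the continuity of $\Phi:H^s\to H^{s-1}$.

Conversely, let $v$ be a solution on $[0,T]$. By Lemma 4 there is $h\in W$ with $\partial_th+P(v)h=0$ and $h(0)=v(0)$. By Proposition 3(ii), the difference $w=v-h$ satisfies $\partial_tw+P(v)w=0$. It belongs to $W^\ell$ on each interval $[\varepsilon,T]$ with $\varepsilon>0$. So (S4) and (4) with $r=\ell$ give

$$\|w(t)\|_\ell\le e^{KT}\|w(\varepsilon)\|_\ell\qquad(\varepsilon\le t\le T),$$

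where $K$ depends only on the compact set $v([0,T])$. As $\varepsilon\to0$, we have $w(\varepsilon)\to0$ in $H^s\subset H^\ell$. Thus $v=h\in W$, so $v$ is an energy solution. This proves (a).

**Step 5: the $H^2$ criterion.** Let $\sigma>0$. Suppose that $T_+<\infty$ and that $f$ is bounded in $H^2$ on $[T_+/2,T_+)$. All bounds below are uniform on this interval.

The function $p=\sigma\kappa(f)-cf$ is bounded in $L^2$. By Lemma 2 with $-a$ in place of $a$, and by transposition, so is

$$\psi=(1-aA^\top)^{-1}p .$$

Lemma 1(iii) says that $A\partial=-\partial A^\top$ and $B\partial=-\partial B^\top$. By Lemma 1(i) with $s=2$ and density, these identities hold as maps from $L^2$ to $H^{-1}$. Hence $(1+aA)\psi'=p'$. Since $1+aA$ is invertible on $H^{-1}$,

$$\partial_tf=Mp'=B\psi'=-(B^\top\psi)' .$$

By the norm bound in Lemma 1(i), $\partial_tf$ is bounded in $H^{-1}$. So $f$ is Lipschitz in $H^{-1}$ and bounded in $H^2$. Fix $s'$ with $3/2<s'<\min(s,2)$. By interpolation, $f(t)$ converges in $H^{s'}$ as $t\uparrow T_+$.

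Now apply (a) and the first part of (e) with $s'$ in place of $s$. They show that $f$ extends beyond $T_+$ as an $H^{s'}$ solution. By (c), the extension is continuous in $H^s$ for $t>0$, so it is an $H^s$ solution. This contradicts the maximality of $T_+$ and completes the proof of the theorem. ∎
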